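\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\um}{|\underline{\mu}|}
\begin{document}

\begin{center}
\large\bf The range of the $4n^2$-inequality for\\
complete intersection singularities
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We prove the $4n^2$-inequality for ordinary complete intersection singularities of type $(\mu_1,\dots,\mu_l)$ in all dimensions $\geqslant\sum\mu_i+3$. For hypersurfaces this range is optimal. For each $l$ and all but finitely many types we lower the bound to $\sum\mu_i-l+4$; in dimension $\sum\mu_i-l+2$ the inequality is false.

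Bibliography: 19 titles.
\end{quote}

{\bf 1. Statement of the result.} Let $(X,o)\subset\mathbb C^{M+l}$ be a germ defined by $l\geqslant1$ analytic equations whose initial forms $q_1,\dots,q_l$ are a regular sequence, of degrees $2\leqslant\mu_1\leqslant\dots\leqslant\mu_l$. Its tangent cone is the scheme $C=\{q_1=\dots=q_l=0\}$. Put
$$
\um=\mu_1+\dots+\mu_l,\quad \mu=\mu_1\cdots\mu_l=\mult_oX,\quad
\sigma=\codim(\operatorname{Sing}C\subset C).
$$
We call the singularity {\it ordinary} if $\sigma=M$, that is, if $C$ is a cone over a non-singular variety.

{\bf Theorem 1.} {\it Suppose that one of the following holds:
$$
{\rm(a)}\ \ \sigma\geqslant\um+3;\qquad
{\rm(b)}\ \ \sigma\geqslant\um-l+4\ \text{ and }\ \sigma\geqslant5l+17.
$$
Let $\Sigma$ be a mobile linear system on $X$ and $n>0$ a rational number such that $o$ is the centre of a non-canonical singularity of $(X,\frac1n\Sigma)$. Then for general $D_1,D_2\in\Sigma$ the cycle $Z=(D_1\circ D_2)$ satisfies}
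\begin{equation}\label{main}
\mult_oZ>4n^2\mult_oX.
\end{equation}

{\bf Remark 1.} (i) Pukhlikov \cite{P16} proved (\ref{main}) under a genericity assumption which amounts to $\sigma\geqslant\um+l+3$, for pairs that are canonical outside $o$. We know of no later improvement of that range. The non-singular case goes back to \cite{IM,P00,Co}. For three-fold singular points, inequalities with other constants are proved in \cite{KOPP,KOP,CCO}.

(ii) For $l=1$ the bound (a) is the best possible for every $\mu$. For instance, a quadratic hypersurface singularity of rank $\geqslant6$ satisfies $\mult_oZ>8n^2$, and one of rank 5 need not. For every type, (\ref{main}) fails when $\sigma=M=\um-l+2$. The examples are in Sec.~8. If $\um\geqslant6l+13$, the second condition in (b) follows from the first. So in each codimension, for all but finitely many types, the range in Theorem 1 is within one of the optimal range.

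(iii) We expect that $\sigma\geqslant\um-l+4$ always suffices. We have not proved this when $l\geqslant2$ and $\sigma\leqslant\min\{\um+2,5l+16\}$. Nor do we decide the case $\sigma=\um-l+3$ for $l\geqslant2$.

Theorem 1 will be deduced from a global statement. Let $Q\subset\mathbb P^{M+l-1}$ be a non-singular complete intersection of type $(\mu_1,\dots,\mu_l)$, with hyperplane class $H$. Then $\dim Q=M-1$ and $K_Q=-rH$, where $r=M+l-\um$. We say that a $\mathbb Q$-divisor has {\it degree} $\kappa$ if it is $\mathbb Q$-linearly equivalent to $\kappa H$.

{\bf Theorem 2.} {\it Suppose that {\rm(a)} $r\geqslant l+3$, or {\rm(b)} $r\geqslant4$ and $M\geqslant5l+17$. If $\Theta$ is an effective $\mathbb Q$-divisor on $Q$ of degree at most $2$ with coefficients at most $1$, then $(Q,\Theta)$ is log canonical.}\vspace{0.2cm}

{\bf 2. Complete intersections and pairs.} We write lc and klt for log canonical and Kawamata log terminal, and $\Nlc$, $\Nklt$ for the loci where these properties fail. The log discrepancy of a divisor $E$ is $A(E)=a(E)+1$. A pair is required to be lc at the generic point of an lc centre. Inversion of adjunction \cite[Theorem 5.50]{KM}, Nadel vanishing and the restriction theorems for multiplier ideals \cite[Chapter 9]{La} are used freely.

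Let $U$ be the space of linear forms on $\mathbb C^{M+l}$. The differentials of the equations $q_i$ of $Q$ give an exact sequence of vector bundles
\begin{equation}\label{con}
0\to\cN=\bigoplus_i\cO_Q(1-\mu_i)\to U\otimes\cO_Q\to\cE\to0,
\end{equation}
and $\Omega_Q(1)$ is the kernel of the evaluation $\cE\to\cO_Q(1)$. We need four known facts.

(F1) A linear section of $Q$ of codimension $k\leqslant2$ has singular locus of dimension at most $k-1$. Indeed, $\cN^\vee$ is ample, so the conormal variety of $Q$ maps finitely to the dual projective space. By Grothendieck's theorem, a complete intersection local ring that is regular in codimension 3 is factorial. Hence the class group of $Q$ is $\mathbb ZH$ if $\dim Q\geqslant3$, and so is that of any hyperplane section if $\dim Q\geqslant5$.

(F2) Let $\Theta$ be an effective $\mathbb Q$-divisor on a non-singular variety $V$, and $Y$ a normal projective lc centre with an ample class $H$. For each rational $\varepsilon>0$ there is $\Theta_Y\geqslant0$ such that
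$$
K_Y+\Theta_Y\sim_{\mathbb Q}(K_V+\Theta)|_Y+\varepsilon H,\qquad
Y\cap\Nlc(V,\Theta)\subset\Nlc(Y,\Theta_Y).
$$
This follows from the adjunction theorem of Fujino and Hashizume \cite[Theorem 1.2]{FH}: on a resolution of $Y$, replace the sum of the nef moduli part and the pull-back of $\varepsilon H$ by an equivalent effective divisor.

(F3) For an lc pair, an intersection of lc centres is a union of lc centres, and a minimal lc centre is normal \cite[Theorem 9.1]{Fu}.

(F4) Let $\Gamma$ be a non-singular curve on a non-singular surface germ $S$, let $\mathcal L$ be a mobile system, $c>0$ and $0\leqslant b<1$. If $(S,c\mathcal L+b\Gamma)$ is not lc, then the local intersection number satisfies $c^2\mathcal L^2>4(1-b)$. This is Corti's inequality \cite[Theorem 3.1]{Co}.\vspace{0.2cm}

{\bf 3. Start of the proof.} In this section we reduce Theorem 1 to Theorem 2. In Sections 4 and 5 we show, by reduction modulo $p$, that the codimension of an lc centre of high dimension is at most the degree of the divisor. This settles case (a). In case (b) there remain centres of low dimension, which are excluded in Sections 6 and 7.

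Assume Theorem 2, and suppose that $\mult_oZ\leqslant4n^2\mu$. A general linear section of $X$ through $o$ of dimension $\sigma\geqslant5$ is an ordinary singularity. So $\operatorname{Sing}X$ has codimension at least $\sigma$, and $X$ is factorial at $o$. Let $g_1,g_2$ be equations of $D_1,D_2$, let $\fm$ be the maximal ideal, and put $\fa=(g_1,g_2)+\fm^N$ with $N\gg0$.

Some divisor $E$ with centre $o$ has $\ord_E\fa>n\,a(E)$. Choose a rational $c<1/n$ close to $1/n$. Then $\ord_E\fm+c\ord_E\fa\geqslant A(E)$, so $(X,\fm\fa^c)$ is not klt at $o$. By inversion of adjunction this property passes to a general hyperplane section through $o$, and $\mult_oZ$ does not change. We may therefore assume that $M=\sigma$. The singularity is now isolated, hence algebraic, and so is the $\fm$-primary ideal $\fa$.

Let $X^+$ be the blow up of $o$. It is non-singular, its exceptional divisor $Q$ satisfies the assumptions of Theorem 2, $Q|_Q=-H$ and $a(Q)=r-1$. Put $\nu=\ord_Qg_1=\ord_Qg_2$ and $\theta=c\nu$. For the strict transforms write $(D_1^+\circ D_2^+)=Z^++\sum i_PP$, where $P$ runs over the prime divisors of $Q$. Intersecting with $Q$ and taking degrees in the projective space, we get
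$$
\mult_oZ=\mu\nu^2+\sum i_P\,(P\cdot H^{M-2})\geqslant\mu\Bigl(\nu^2+\sum i_P\Bigr).
$$
Thus $\theta^2+c^2i_P<4$ for all $P$, and in particular $\theta<2$. Since $4-\theta^2\leqslant4\min\{1,2-\theta\}$, there is a rational $b$ with
\begin{equation}\label{b}
\max\{0,\theta-1\}<b<1,\qquad c^2i_P\leqslant4(1-b)\ \text{ for all }P.
\end{equation}

Let $\Delta$ be $c$ times the average of the strict transforms of many general divisors defined by elements of $\fa$. The pair $(X^+,\Delta+(\theta+2-r)Q)$ has a divisor of log discrepancy $\leqslant0$ with centre in $Q$. As $b>\theta+2-r$, the set
$$
T=\Nlc(X^+,\Delta+bQ)\subset Q
$$
is non-empty. By (\ref{b}) and (F4), applied on transversal surfaces, $T$ contains no divisor of $Q$.

By inversion of adjunction, $(Q,\Delta|_Q)$ is not lc at any point of $T$. The degree of $\Delta|_Q$ is $\theta<2$. By Theorem 2, some component $P$ of $\Delta|_Q$ has coefficient greater than 1, and $P$ must be a hyperplane section. The rest of $\Delta|_Q$ has degree less than 1, so it is lc by Theorem 2. Hence $T\subset P$.

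At the generic point of $P$ the pair $(X^+,\Delta+bQ)$ is lc and $(X^+,\Delta+Q)$ is not. So $P$ is an lc centre of $(X^+,\Delta+b'Q)$ for some rational $b'\in[b,1)$. It is normal by (F1), and $K_P=K_{X^+}|_P$. Now (F2) gives a non-lc pair $(P,\Theta_P)$, where $\Theta_P$ has degree $\theta-b'+\varepsilon<1$. As $P$ is projectively normal, $\Theta_P=\Theta|_P$ for an effective $\mathbb Q$-divisor $\Theta$ on $Q$ of the same degree, not containing $P$. By Theorem 2 the pair $(Q,P+\Theta)$ is lc, and by adjunction so is $(P,\Theta_P)$. This contradiction completes the reduction.\vspace{0.2cm}

{\bf 4. Frobenius powers.} In this section the ground field $\Bbbk$ is algebraically closed of characteristic $p>0$, and $R=\Bbbk[z]/(q_1,\dots,q_l)$ is the homogeneous coordinate ring of a non-singular complete intersection of any type $2\leqslant\mu_1\leqslant\dots\leqslant\mu_l$. As usual, $I^{[p]}$ is the ideal generated by the $p$-th powers of the elements of $I$.

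{\bf Proposition 1.} {\it Let $s\geqslant2$ be an integer, $\fp\subset R$ a homogeneous prime with $w=\dim R/\fp\geqslant l+2s-2$, and $\fn=\fp R_\fp$. Let $u\in R$ be homogeneous of degree $e\leqslant s(p-1)$. If $u\in\fn^{[p]}+\fn^{e+1}$, then $u\in\fn^{[p]}$.}

{\bf Proof.} By the theorem of Hochster and Huneke \cite[Theorem 5.15]{HH}, $R/\fp$ has a non-negatively graded integral extension domain $B$ on which every homogeneous system of parameters of $R/\fp$ is a regular sequence. Let $\fm$ be the irrelevant ideal of $R/\fp$. Then $\mathcal H=H^w_\fm(B)$ is the only non-zero local cohomology module of $B$.

Let $x_j\in B$ be the image of $z_j$, and let $y_j$ be new variables of degree 1. Write $(y^p)$ for the ideal generated by all $y_j^p$, and put
$$
\phi_i=\sum_j\frac{\partial q_i}{\partial z_j}(x)\,y_j,\qquad
\mathcal A=B[y]/(y^p),\qquad G=\mathcal A/(\phi_1,\dots,\phi_l).
$$
These rings are graded by the $B$-degree and by the $y$-degree; their sum is the total degree. We first show that {\it $G$ has no $B$-torsion in total degree $e$.}

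{\it Step 1.} Since $\phi_i^p=0$ in $\mathcal A$, we can form the tensor product over $\mathcal A$ of the $l$ complexes
$$
\cdots\longrightarrow\mathcal A\xrightarrow{\ \phi_i\ }\mathcal A
\xrightarrow{\phi_i^{p-1}}\mathcal A\xrightarrow{\ \phi_i\ }\mathcal A.
$$
It has a basis $\epsilon_\alpha$, $\alpha\in\mathbb Z_{\geqslant0}^l$. If $\alpha_i=2a_i+b_i$ with $b_i\in\{0,1\}$, then the homological degree, the $y$-degree and the $B$-degree of $\epsilon_\alpha$ are respectively
$$
\sum\alpha_i,\qquad\sum(a_ip+b_i),\qquad\sum(\mu_i-1)(a_ip+b_i).
$$
Fix $j\leqslant e$ and let $F_\bullet$ be the part of $y$-degree $j$. It is a complex of finite free $B$-modules, and $H_0(F_\bullet)=G_j$ is the part of $G$ of $y$-degree $j$. As $j<sp$, only the $\alpha$ with $\sum a_i\leqslant s-1$ occur. So $F_\bullet$ has length at most $l+2s-2$.

The maximal minors of the Jacobian matrix generate an $\fm$-primary ideal. After inverting one of them, a linear change of the $y$'s makes $\phi_i=y_i$ and preserves $(y^p)$; then $F_\bullet$ is a resolution of a free module. Therefore the higher homology of $F_\bullet$ is $\fm$-power torsion, and the $B$-torsion of $G_j$ equals $H^0_\fm(G_j)$. The two spectral sequences for the local cohomology of $F_\bullet$ give a graded isomorphism
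$$
H^0_\fm(G_j)\cong H_w(\mathcal H\otimes_BF_\bullet).
$$
If $w>l+2s-2$, the right hand side is zero.

{\it Step 2.} Let $w=l+2s-2$, and let $\sum\xi_\alpha\epsilon_\alpha\in\mathcal H\otimes F_w$ be a cycle of total degree $e$. In each term all $b_i=1$ and $\sum a_i=s-1$. Each $\xi_\alpha$ is a form in $y$, with coefficients in $\mathcal H$, of degree $m=j-(s-1)p-l$. Note that
\begin{equation}\label{ej}
0\leqslant e-j\leqslant p-s-l-m.
\end{equation}
The basis element obtained from $\epsilon_\alpha$ by lowering $\alpha_1$ by one occurs in the differential of no other term. Hence $\phi_1\xi_\alpha=0$, and this holds in $\mathcal H[y]$ because $m+1<p$.

By the Leibniz rule, $\phi_1^k\xi=0$ implies $\phi_1^{k+1}\,\partial\xi/\partial y_i=0$. Differentiating $m$ times, we find $\phi_1^{m+1}\eta=0$ for every coefficient $\eta$ of $\xi_\alpha$. As $m+1<p$, it follows that $\eta$ is killed by the $(m+1)$-th power of the ideal generated by the partial derivatives of $q_1$. That ideal is $\fm$-primary, so it contains a system of parameters $t_1,\dots,t_w$ of degree $\mu_1-1$.

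The ring $B$ is a graded free $\Bbbk[t]$-module with a basis in non-negative degrees, and $\mathcal H=B\otimes_{\Bbbk[t]}H^w_{(t)}(\Bbbk[t])$. So the annihilator of $(t)^{m+1}$ in $\mathcal H$ is generated over $B$ by the classes of $\prod t_i^{-1-\beta_i}$ with $\sum\beta_i\leqslant m$. If $\eta\ne0$, we obtain
$$
-(\mu_1-1)(w+m)\leqslant\deg\eta\leqslant e-j-(\mu_1-1)\bigl((s-1)p+l\bigr),
$$
whence
$$
e-j\geqslant(\mu_1-1)\bigl((s-1)(p-2)-m\bigr)\geqslant p-2-m.
$$
This contradicts (\ref{ej}). So the cycle is zero, and the assertion about $G$ is proved.

{\it Step 3.} Let $L$ be the fraction field of $B$. The polynomial $q_i(x+y)$ is $\phi_i$ plus terms of higher $y$-degree, and the $\phi_i$ are linearly independent over $L$. Hence $\widehat\cO=L[[y]]/(q_1(x+y),\dots,q_l(x+y))$ is a regular local ring, and the associated graded ring of $\widehat\cO/(y^p)$ is $G\otimes_BL$.

The substitution $z\mapsto x+y$ is a local homomorphism $R_\fp\to\widehat\cO$. As $\Bbbk$ is perfect, it takes a regular system of parameters to a part of one. The induced map
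\begin{equation}\label{inj}
R_\fp/\fn^{[p]}\to\widehat\cO/(y^p)
\end{equation}
is non-zero on the socle, and so it is injective.

Let $J\subset B[y]$ be the homogeneous ideal generated by $(y^p)$ and the $q_i(x+y)$. Suppose that $u(x+y)\equiv v\pmod J$, where $v$ is homogeneous of total degree $e$ and has no terms of $y$-degree less than $j$, with $j\leqslant e$. By assumption the image of $v$ in $\widehat\cO/(y^p)$ has order greater than $e$. So the part of $v$ of $y$-degree $j$ vanishes in $G\otimes L$, and hence in $G$. We can therefore remove this part by subtracting an element of $J$, changing only the terms of higher $y$-degree. Doing so for $j=0,\dots,e$ leaves zero. Thus $u(x+y)\in J$, and $u\in\fn^{[p]}$ by the injectivity of (\ref{inj}). Q.E.D.\vspace{0.2cm}

{\bf 5. Centres of high dimension.} We return to the complex numbers. The next proposition takes the place of the bound for multiplicities of cycles due to Pukhlikov \cite{P02} and Suzuki \cite{Su}, which is used in \cite{P16} along subvarieties of dimension at least $2l$. In Proposition 2 and its corollary $Q$ need not be Fano.

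{\bf Proposition 2.} {\it Let $s\geqslant2$ be an integer, $\Theta$ an effective $\mathbb Q$-divisor on $Q$ of degree $\kappa<s$, and $W\subset Q$ an irreducible subvariety of codimension $\rho$ and of dimension at least $l+2s-3$. If $(Q,\Theta)$ is lc at the generic point of $W$, then for each divisor $E$ with centre $W$}
$$
A(E)-\ord_E\Theta\geqslant(\rho-\kappa)\ord_E\mathcal I_W.
$$

{\bf Proof.} Write $\Theta=\frac1d\operatorname{div}g$ for a form $g$ of degree $\kappa d$, and fix a rational $t\in(0,1)$. Reduce all the data modulo a large prime $p$, so that $Q$ stays non-singular, $W$ stays geometrically integral, and the numbers in the statement do not change. Let $\fn$ be the maximal ideal of $\cO_{Q,W}$. We regard forms as elements of this ring by dehomogenizing.

The pair $(Q,t\Theta)$ is klt at the generic point of $W$. For $p\gg0$ the multiplier ideal reduces to the test ideal \cite[Theorem 6.8]{HY}, so the latter is trivial there. Hence $u=g^a\notin\fn^{[p]}$ for $a=\lfloor tp/d\rfloor$. The degree $e$ of $u$ is at most $\kappa p\leqslant s(p-1)$, so Proposition 1 gives $u\notin\fn^{[p]}+\fn^{e+1}$.

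Thus the expansion of $u$ in regular parameters contains a monomial of degree at most $e$ with all exponents less than $p$. So $uh\notin\fn^{[p]}$ for a monomial $h$ of degree at least $\rho(p-1)-\kappa p$. By Fedder's criterion the divisor $\frac1{p-1}\operatorname{div}(uh)$ is $F$-pure at the generic point of $W$, and therefore lc \cite[Theorem 3.3]{HW}. Consequently
$$
a\ord_Eg+\bigl(\rho(p-1)-\kappa p\bigr)\ord_E\mathcal I_W\leqslant(p-1)A(E).
$$
Divide by $p$, let $p\to\infty$ and then let $t\to1$. Q.E.D.

{\bf Corollary.} {\it Let $V$ be a normal linear section of $Q$ of codimension $k\in\{0,1,2\}$, and $\Theta\geqslant0$ a $\mathbb Q$-divisor on $V$ of degree $\kappa<s$. Any component of $\Nklt(V,\Theta)$ of dimension at least $l+2s-3+k$ has codimension at most $\kappa$ in $V$.}

{\bf Proof.} By (F1), cutting with $k$ general hyperplanes reduces us to $k=0$. Decrease $\Theta$ proportionally until the component becomes an lc centre, and apply Proposition 2. Q.E.D.

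The following application of Nadel vanishing is standard.

{\bf Proposition 3.} {\it Let $r\geqslant3$ and let $\Theta\geqslant0$ have degree less than $2$. If $\Nklt(Q,\Theta)$ is non-empty, its dimension is at least $r-2$.}

{\bf Proof.} Let $\mathcal J$ be the multiplier ideal. For $2-r\leqslant j\leqslant-1$ all cohomology of $\cO_Q(j)$ and of $\mathcal J(j)$ vanishes. So the Hilbert polynomial of $\cO_Q/\mathcal J$ has at least $r-2$ roots. Q.E.D.

{\bf Proof of Theorem 2 in case (a).} If $(Q,\Theta)$ is not lc, then for small $\varepsilon>0$ the set $\Nklt(Q,(1-\varepsilon)\Theta)$ has a component of dimension at least $r-2\geqslant l+1$. By the corollary with $s=2$, it is a divisor. But the coefficients of $(1-\varepsilon)\Theta$ are less than 1. Q.E.D.\vspace{0.2cm}

{\bf 6. Counting sections.} In this section and the next, $r\geqslant4$ and $M\geqslant5l+17$. Call a subvariety {\it large} if its dimension is at least $l+3$. The corollary applies to all large components when $k=0$ and $\kappa<3$, and also when $k\leqslant2$ and $\kappa<2$. The method of the next proof is Zhuang's \cite[Section 3]{Zh}, which builds on \cite{dFEM}.

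{\bf Proposition 4.} {\it Let $V$ be a linear section of $Q$ of codimension $k\in\{0,1,2\}$, and let $\Theta\geqslant0$ on $V$ have degree $\kappa$, where $\frac43\kappa+k<3$. If $(V,\Theta)$ is not klt at a non-singular point $\xi\in V$, then a large component of $\Nklt(V,\frac43\Theta)$ passes through $\xi$.}

{\bf Proof.} Suppose not. Cut $V$ by $l+2$ general hyperplanes through $\xi$. We get a non-singular complete intersection $S\subset\mathbb P^{d+l}$ of dimension
$$
d=M-l-3-k\geqslant4l+12.
$$
The pair $(S,\Theta|_S)$ is not klt at $\xi$, and $\xi$ is an isolated zero of the multiplier ideal $\mathcal J$ of $\frac43\Theta|_S$. Put $j=l+1$. The degree of $K_S+\frac43\Theta|_S$ is $k+l+2-r+\frac43\kappa<j$, so $H^1(S,\mathcal J(j))=0$. Hence the colength $\lambda$ of $\mathcal J$ at $\xi$ satisfies
\begin{equation}\label{up}
\lambda\leqslant h^0(\cO_S(j))\leqslant\binom{d+l+j}{j}.
\end{equation}

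If $\ord_E\Theta|_S\geqslant A(E)$, then $\ord_E\mathcal J>\frac13A(E)$. So the log canonical threshold of $\mathcal J$ at $\xi$ is less than 3. By semicontinuity, as in \cite{dFEM}, the same holds for a monomial ideal of colength $\lambda$ in $d$ variables. By Howald's formula \cite[Section 9.3.C]{La}, its Newton polyhedron does not contain $(\frac13,\dots,\frac13)$. So the variables have non-negative weights with sum 1 such that every monomial of the ideal has weight greater than $\frac13$.

Put $m=\lfloor d/3\rfloor$. The cyclic permutations of a monomial of degree at most $m$ have average weight at most $\frac13$, so one of them lies outside the ideal. Therefore
\begin{equation}\label{low}
d\lambda\geqslant\binom{d+m}{m}.
\end{equation}
Write $d=4l+12+\delta$, so that $m-j\geqslant2+(j+\delta)/3$. Comparing factors, we have
$$
\binom{d+m}{m}\geqslant4^{m-j}\binom{d+j}{j},\qquad
\binom{d+l+j}{j}\leqslant\Bigl(\frac54\Bigr)^j\binom{d+j}{j}.
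$$
Since $4^{1/3}>(5/4)^2$, the estimates (\ref{up}) and (\ref{low}) give
$$
d\geqslant16\,(5/4)^{j+\delta}\geqslant16+4(j+\delta)>d,
$$
a contradiction. Q.E.D.\vspace{0.2cm}

{\bf 7. End of the proof.} We first identify the large components that Proposition 4 can produce.

{\bf Proposition 5.} {\it Let $D\subset Q$ be a prime divisor of degree $e\geqslant3$, and $\Gamma=\frac8{3e}D$. Every large component of $\Nklt(Q,\Gamma)$ is a linear section of $Q$ of codimension $2$.}

{\bf Proof.} Suppose that large components exist. The coefficient of $\Gamma$ is less than 1 and its degree is less than 3, so by the corollary they have codimension 2. Take the least $t\leqslant1$ for which $\Nklt(Q,t\Gamma)$ has a large component $Y$. Then $Y$ has codimension 2, and $(Q,t\Gamma)$ is lc at the generic point of every large subvariety.

{\it Step 1: $\dim\operatorname{Sing}Y\leqslant l+2$.} Let $T\subset Y$ be a large irreducible subvariety of codimension $\rho\geqslant3$ in $Q$. We work near its generic point. By Proposition 2, each $E$ with centre $T$ satisfies
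$$
A(E)-\ord_E(t\Gamma)>(\rho-3)\ord_E\mathcal I_T.
$$
Let $G_1,\dots,G_{\rho-3}$ be the divisors of general elements of $\mathcal I_T$. Bertini's theorem on a log resolution of $\Gamma$ and $\mathcal I_T$ shows that $(Q,t\Gamma+\sum G_i)$ is lc and that $T$ is not one of its lc centres. The components of the reduced cycle $(Y\circ G_1\circ\dots\circ G_{\rho-3})$ are lc centres of this pair, and they contain $T$ as a divisor. By (F3) there is only one component, and it is normal. So this cycle has multiplicity 1 along $T$. Hence $\mult_TY=1$, and $Y$ is non-singular at the generic point of $T$.

{\it Step 2: $Y$ is a linear section.} Cut by $l+3$ general hyperplanes. We get non-singular varieties $Y'\subset Q'$, where $Y'$ has dimension $M-l-6\geqslant l+4$ and codimension $l+2$ in the projective space. By the Barth--Larsen theorem \cite[Section 3.2]{La}, $\operatorname{Pic}Y'=\mathbb ZH$. Write $\det N_{Y'/Q'}=\cO(a)$. By (F2), $a\leqslant\frac83$, so $a\leqslant2$.

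Consider the sequence (\ref{con}) for $Q'$, restricted to $Y'$. The conormal bundle gives a non-zero section $\omega$ of $(\Lambda^2\cE)(a-2)$ whose contraction with $\cE\to\cO(1)$ is zero. By Kodaira vanishing and the exact sequence
$$
0\to\Sym^2\cN\to\cN\otimes U\to\Lambda^2U\otimes\cO\to\Lambda^2\cE\to0,
$$
$\omega$ lifts to a section of $\Lambda^2U\otimes\cO(a-2)$. So $a=2$, and the lift is a non-zero constant skew form $\widetilde\omega$. Its contraction is a section of $\cN(1)$. This means that $\widetilde\omega(x,\cdot)=dq(x)$ for all $x\in Y'$, where $q$ is a constant combination, possibly zero, of the quadratic equations of $Q'$. A non-zero skew matrix is not symmetric, so these linear equations in $x$ are not all trivial.

Thus $Y'$ lies in a hyperplane. By (F1) it is cut out on $Q'$ by a linear form and one more form, and the latter has degree $a-1=1$. The span of $Y'$ has the same codimension as the span of $Y$, so $Y$ is a linear section too.

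{\it Step 3: the other components.} Let $Y_1\ne Y$ be a large component of $\Nklt(Q,\Gamma)$. The multiplicity of $\Gamma$ along each of $Y$ and $Y_1$ is at least 1. Consider the pencil of hyperplane sections $P\supset Y$. If $Y_1$ lies in a member $P$, then $\Gamma|_P\geqslant Y+Y_1$. So $Y_1$ is a divisor of degree 1 on $P$, as required.

Otherwise take a general member $P$. By Bertini's theorem, a component of $P\cap Y_1$ not contained in $Y$ is a component of $\Nklt(P,\Gamma|_P-Y)$. It is large and has codimension 2 in $P$, while the effective divisor $\Gamma|_P-Y$ has degree $\frac53$. This contradicts the corollary. Q.E.D.

{\bf Proof of Theorem 2 in case (b).} Log canonicity is a convex condition. The divisors allowed in the theorem, with components in a given finite set, form a polytope. Looking at its vertices, we see that it is enough to consider
$$
\Theta=\tfrac2eD\quad(e\geqslant2)\qquad\text{and}\qquad\Theta=P+\tfrac1eD\quad(e\geqslant1),
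$$
where $D$ is a prime divisor of degree $e$ and $P\ne D$ is a hyperplane section. Suppose that such a pair $(Q,\Theta)$ is not lc. By Proposition 3, applied to $(1-\varepsilon)\Theta$, the set $\Nlc(Q,\Theta)$ contains an irreducible surface $W$. By (F1), any linear section of codimension at most 2 that contains $W$ is non-singular at a general point of $W$.

{\it Case 1: $\Theta=\frac2eD$, $e\geqslant3$.} By Propositions 4 and 5, $W$ lies in a linear section $Y$ of codimension 2 which is a component of $\Nklt(Q,\frac43\Theta)$. Let $t\leqslant\frac43$ be such that $Y$ is an lc centre of $(Q,t\Theta)$. The corollary gives $2\leqslant2t$, so $W\subset\Nlc(Q,t\Theta)$. By (F2) there is a pair $(Y,\Theta_Y)$, not lc along $W$, with $\Theta_Y$ of degree $2t-2+\varepsilon<\frac34$. By Proposition 4, $\Nklt(Y,\frac43\Theta_Y)$ has a large component. This contradicts the corollary, because $\frac43\Theta_Y$ has degree less than 1.

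{\it Case 2: $\Theta=D$ is cut out by a quadratic form $g$.} Let $S$ be a non-singular projective surface mapping onto $W$, and pull (\ref{con}) back to $S$. By Kawamata--Viehweg vanishing, $H^i(S,\cO(j))=0$ for $i\leqslant1$ and $j<0$.

As $D$ is singular along $W$, the differential $dg$ is a section of $\cN(1)$. Subtracting from $g$ a constant combination of the quadratic equations of $Q$, we may assume that $dg=0$ on $W$. Then the quadratic term of the equation of $D$ at the points of $W$ is the image of $g$ in $H^0(S,\Sym^2\cE)$. It has rank at most 1, because a double point of rank at least 2 gives an lc pair. After replacing $S$ by a generically finite cover, this image is the square of a section $h\in H^0(S,\cE)=U$. The exact sequence
$$
0\to\Lambda^2\cN\to\cN\otimes U\to\Sym^2U\otimes\cO\to\Sym^2\cE\to0
$$
shows that $\Sym^2U\to H^0(S,\Sym^2\cE)$ is injective. So $g=h^2$, which is impossible for a prime divisor $D$.

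{\it Case 3: $\Theta=P+\frac1eD$.} The pair $(Q,\frac1eD)$ is lc at the generic point of $W$: by (F1) if $e=1$, and by Cases 1 and 2 otherwise. So $W\subset P$. By inversion of adjunction and convexity, there is a prime divisor $D'\subset P$, of degree $e'$, such that $(P,\frac1{e'}D')$ is not lc along $W$. By (F1), $e'\geqslant2$. By Proposition 4, $\Nklt(P,\frac4{3e'}D')$ has a large component, and by the corollary it is a divisor. But $\frac4{3e'}<1$, a contradiction.

Theorems 2 and 1 are now proved. Q.E.D.\vspace{0.2cm}

{\bf 8. Sharpness.} In both examples below $\Sigma$ has no base points other than $o$, so the pair is canonical outside $o$.

{\bf Example 1.} Let $l=1$, $\mu\geqslant2$ and $M=\mu+2$. The equation
$$
u_1x_1^{\mu-1}+u_1^\mu+u_2x_2^{\mu-1}+u_2^\mu+z_1^\mu+\dots+z_{\mu-1}^\mu=0
$$
defines an ordinary singularity in $\mathbb C^{\mu+3}$. Let $\Sigma$ be spanned by $u_1,u_2$ and all monomials of degree $\mu+1$. Then $\mult_oZ=\mu$. Give the variables $x_i,z_i,u_i$ the weights $1,2,\mu+1$, respectively. The equation has weight $2\mu$, and its part of that weight is irreducible. The exceptional divisor $E$ of the weighted blow up has $\ord_E\Sigma=\mu+1$ and
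$$
a(E)=2+2(\mu-1)+2(\mu+1)-2\mu-1=2\mu+1.
$$
For $\frac12<n<\frac{\mu+1}{2\mu+1}$ the pair $(X,\frac1n\Sigma)$ is not canonical at $o$, but $\mult_oZ<4n^2\mu$. So the bound (a) cannot be lowered for hypersurfaces.

{\bf Example 2.} Let $X$ be an ordinary singularity of any type with $3\leqslant M\leqslant\um-l+2$. The exceptional divisor of the blow up of $o$ has discrepancy $r-1\leqslant1$. Take for $\Sigma$ the hyperplane sections through $o$, and $n=\frac23$. The pair $(X,\frac1n\Sigma)$ is not canonical at $o$, and $\mult_oZ=\mu<4n^2\mu$.

\end{document}
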